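\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\ok}{\overline{k}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inc}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\bPic}{\mathbf{Pic}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Incidence of lines and rationality over arbitrary fields}
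\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benoist and Wittenberg that a smooth
complete intersection of two quadrics in $\bP^5$, over any field $k$, is
$k$-rational precisely when it contains a $k$-line. The proof follows a single
line bundle, the incidence class on the square of the surface of lines, through
a sequence of blow-ups. It needs no intermediate Jacobian, and no resolution of
singularities beyond the case of curves.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field, and call a variety over $k$ \emph{$k$-rational} if it is
birational over $k$ to a projective space. This article gives a short proof of
the following theorem of Benoist and Wittenberg \cite[Theorem~A]{BW}.

\begin{thmintro}[Theorem \ref{thrat}]
\label{A}
Over any field $k$, a smooth complete intersection of two quadrics
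$X\subset\bP^5_k$ is $k$-rational precisely when one of its lines is defined
over~$k$.
\end{thmintro}

Projection from a line makes $X$ rational, so the content of the theorem is the
converse. Its known proofs descend from the method of Clemens and Griffiths
\cite{CG}, which finds the intermediate Jacobian of a rational threefold among
the Jacobians of the curves blown up in a parametrization. Benoist and Wittenberg
brought this method to perfect fields \cite{BW20}. Hassett and Tschinkel saw that
it also constrains torsors under the intermediate Jacobian, such as the surface
$F$ of lines of~$X$. They obtained Theorem~\ref{A} over $\mathbf{R}$ \cite{HT1},
then over subfields of $\mathbf{C}$ \cite{HT2}.

The proof of the general case in \cite{BW} is long. It builds a group scheme of
codimension~$2$ cycles out of $K$-theory, compares it with Murre's algebraic
representative, and controls its polarization by $\ell$-adic methods. It also
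uses the resolution results of Cossart and Piltant \cite{CP}, a classification of
the curves whose Jacobian splits, the Torelli theorem, and an extension to all
characteristics of Wang's relation \cite{Wang} between the torsors of lines and
of conics. The later treatments that we know keep this architecture. Achter,
Casalaina-Martin and Vial \cite{ACMV} explain how to replace the group scheme by
torsors under Murre's representative when $k$ is perfect. Scavia \cite{Scavia}
derives an equivariant analogue in characteristic~$0$, due to Hassett and
Tschinkel, from the constructions of \cite{BW}.

\vspace{1em}

We work instead with one line bundle: the class $I\in\Pic(F\times F)$ of the
divisor of pairs of lines that meet. It is defined over $k$ from the start, so
there is nothing to represent or to descend. The proof rests on three
observations.

First, when a threefold is blown up along a curve $Z$, the incidence class of a
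family of curves changes by a correspondence that factors through~$Z$. This is a
formal computation, valid even if $Z$ is regular but not smooth.

Second, we need this computation only over a dense open subset of $F$, and a
general line misses any given curve of $X$. There is thus no need to resolve a
birational map $X\dashrightarrow\bP^3_k$. It is enough to blow up $\bP^3_k$ until
the map contracts no divisor, which is elementary. These two observations yield
the next statement, whose hypothesis on $k$ is harmless for Theorem~\ref{A}.

\begin{thmintro}[Theorem \ref{thobs}]
\label{B}
Let $k$ be finitely generated over a perfect field, and let $X$ be a smooth
projective $k$-rational threefold. Let $F$ be a surface over $k$ that becomes,
over $\ok$, the Jacobian of a curve of genus $2$. Let $U\subset F\times X$ be an
integral threefold, finite over $X$, whose incidence class induces the principal
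polarization of this Jacobian. Then $F\simeq\bPic^d_{Z/k}$, compatibly with theta
divisors, for a smooth curve $Z$ of genus $2$ over $k$ and an integer $d$.
\end{thmintro}

Third, in the setting of Theorem~\ref{A}, the class $I$ identifies $F$ with the
component of its own Picard scheme given by a multiple of the theta class. If $d$
is even, a multiple of $K_Z$ is a $k$-point of $F$. If $d$ is odd, then $Z$ embeds
in $F$ as a theta divisor, which gives a $k$-point of that component, hence again
of $F$. This replaces both the Torelli theorem and the study of conics.

\vspace{1em}

Several ingredients are borrowed, though we prove them here. The description of
polarizations by incidence comes from \cite{CG} and
\cite[Chapitre~III]{Beauville}, and Lemma~\ref{indec} is the indecomposability
argument of \cite{CG}. The conclusion of Theorem~\ref{B} is a form of the torsor
obstruction of \cite{HT1,HT2,BW}. Lemma~\ref{zariski} is a variant of a lemma of
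Zariski (see \cite[Lemma~2.45]{KM}). The idea of proving that $Z$ is smooth by
mapping it to an abelian variety appears in the proof of
\cite[Theorem~1.7]{BW}. The description of $F_{\ok}$ and of the projection from a
line is classical \cite{Reid,Donagi}, and is established in all characteristics
in \cite[\S4]{BW}; we follow the latter for Lemma~\ref{lines}~(i) and for the
matrix of \S\ref{parproj}. Our model of the genus $2$ curve is the hyperbolic
reduction of the pencil of quadrics (see \cite{JS}). We do not recover the
general theory of intermediate Jacobians of \cite{BW}.

Sections \ref{sec1} and \ref{sec2} contain preliminaries on Jacobians and on
incidence classes. Theorem~\ref{B} is proved in Section~\ref{sec3}, and
Theorem~\ref{A} in Section~\ref{sec4}.

\subsection*{Notation and conventions}

We let $\ok$ be an algebraic closure of $k$. Products are taken over $k$, and
Picard groups are written additively. The Picard scheme of a projective variety
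$V$ is $\bPic_{V/k}$. If $g$ is a morphism, we also write $g$ for $\Id_F\times g$.

\section{Jacobians}
\label{sec1}

In this section $k=\ok$, and curves are smooth, projective and connected.

\subsection{Theta divisors and autoduality}
\label{partheta}

We recall some standard facts \cite{Mumford,Milne}. Let $A$ be an abelian variety
and $\hat A=\bPic^0_{A/k}$ its dual. A divisor $D$ on $A$ defines a self-dual
homomorphism $\phi_D:A\to\hat A$, $a\mapsto t_a^*D-D$. It is additive in $D$, it
vanishes if and only if $D$ is algebraically trivial, and
$\phi_{u^*D}=\hat u\,\phi_D\,u$ for any homomorphism $u$ with target $A$.

Let $B$ be a curve of genus $g\geq1$, with Jacobian $J_B$. The map
$B\to\bPic^1_{B/k}$ is a closed immersion. A theta divisor $\Theta_B\subset J_B$
is integral and ample, $h^0(\Theta_B)=1$, and $\phi_{\Theta_B}$ is an
isomorphism. Consequently, an effective divisor $D$ with
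$\phi_D=\phi_{\Theta_B}$ is a translate of $\Theta_B$. If $g=2$, the theta
divisors are the translates of $B$. If $g=0$, we set $\Theta_B=0$.

A class $\lambda\in\Pic(A\times B)$ defines two homomorphisms
\begin{align*}
u&:A\to J_B, & a&\mapsto\lambda|_{a\times B}-\lambda|_{0\times B},\\
v&:J_B\to\hat A, & \textstyle\sum n_ib_i&\mapsto\textstyle\sum n_i\,\lambda|_{A\times b_i}.
\end{align*}
The autoduality of the Jacobian \cite[\S6]{Milne} states that the restriction map
$\hat J_B\to J_B$ is the inverse of $-\phi_{\Theta_B}$. Its composition with
$\hat v$ is $u$, so that $\hat v=-\phi_{\Theta_B}u$. Hence
\begin{equation}
\label{autodual}
v=-\hat u\,\phi_{\Theta_B}\qquad\text{and}\qquad v\,u=-\phi_{u^*\Theta_B}.
\end{equation}

\subsection{Indecomposability}

\begin{lem}
\label{indec}
Let $A$ be the Jacobian of a curve of genus $2$, with theta divisor~$\Theta$.
Suppose that $\phi_\Theta=\sum_i m_i\,\phi_{u_i^*\Theta_{B_i}}$ for some curves
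$B_i$, homomorphisms $u_i:A\to J_{B_i}$ and integers $m_i\geq1$. Then exactly one
$u_i$ is non-zero. For this index, $m_i=1$ and $u_i$ is an isomorphism taking
$\Theta$ to a theta divisor.
\end{lem}

\begin{proof}
Translate the $\Theta_{B_i}$ so that they avoid the origin. Then
$\sum m_iu_i^*\Theta_{B_i}$ is an effective divisor. By \S\ref{partheta} it is a
translate of $\Theta$, hence is integral. By ampleness, $u_i^*\Theta_{B_i}\neq0$
if and only if $u_i\neq0$. So exactly one $u_i$ is non-zero, and $m_i=1$.

Drop the index. Since $\hat u\,\phi_{\Theta_B}u=\phi_\Theta$ is an isomorphism,
$u$ is a closed immersion and $J_B=u(A)\times A'$, where
$A'=\Ker(\hat u\,\phi_{\Theta_B})$. Being self-dual, $\phi_{\Theta_B}$ is diagonal
in this decomposition. So $\sO(\Theta_B)$ is the exterior product of two ample
line bundles, each with $h^0=1$. If $A'$ were non-zero, $\Theta_B$ would be
reducible.
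\end{proof}

\section{Incidence classes}
\label{sec2}

In Sections \ref{sec2} and \ref{sec3}, the field $k$ is finitely generated over a
perfect field $k_0$. We fix a smooth projective surface $F$ over $k$ and an
identification of $F_{\ok}$ with an abelian surface $A$.

\subsection{Regular varieties}
\label{parreg}

Write $k=k_0(S)$ for an affine $k_0$-variety $S$. A finite diagram of regular
quasi-projective $k$-varieties $Y$ extends, after shrinking $S$, to a diagram of
quasi-projective $S$-schemes $\mathcal Y$. The non-regular locus of $\mathcal Y$
is closed and misses the generic fibre. After shrinking $S$ again, $\mathcal Y$
is therefore regular, that is, smooth over $k_0$.

It follows that $\Omega_{Y/k_0}$ is a vector bundle. Moreover, $\CH^c(Y)$ is the
direct limit of the groups $\CH^c(\mathcal Y)$ as $S$ shrinks. So the intersection
theory of smooth varieties \cite[Chapters~1--8]{Fulton} carries over to regular
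ones: products, pull-backs, proper push-forwards, and the projection, flat base
change, self-intersection and blow-up formulae. On varieties that are smooth over
$k$, these are the usual operations.

\subsection{The incidence pairing}
\label{parpairing}

Let $Y$ be a regular projective integral variety of dimension $n$. For
$\alpha\in\CH^c(F\times Y)$ and $\beta\in\CH^{n+1-c}(F\times Y)$, set
\[
\inc\alpha\beta:=\pr_{12*}(\pr_{13}^*\alpha\cdot\pr_{23}^*\beta)\in\Pic(F\times F),
\]
the product being taken on $F\times F\times Y$. If $g$ is a morphism between two
such varieties, flat base change and the projection formula give
\begin{equation}
\label{adj}
\inc{g^*\alpha}{\beta}=\inc{\alpha}{g_*\beta}\qquad\text{and}\qquad
\inc{g_*\beta}{\alpha}=\inc{\beta}{g^*\alpha}.
\end{equation}

For $N,N'\in\Pic(F\times F)$, write $N\sim N'$ if
$N-N'\in\pr_1^*\Pic(F)+\pr_2^*\Pic(F)$. This holds if $N$ and $N'$ agree on
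$F^0\times F^0$ for a dense open subset $F^0\subset F$. Indeed, as $F$ is
geometrically integral, the prime divisors outside $F^0\times F^0$ have the form
$D\times F$ or $F\times D$. The homomorphism
\[
\rho(N):A\to\hat A,\qquad a\mapsto N|_{a\times A}-N|_{0\times A},
\]
is additive in $N$, and vanishes if $N\sim0$.

Call $\alpha$ \emph{negligible} if it is the sum of a class pulled back from $Y$
and of a class that vanishes on some $F^0\times Y$. Then
$\inc\alpha\beta\sim0$ for all $\beta$: the first summand contributes a class
pulled back by $\pr_2$, and the second a class that vanishes on $F^0\times F$.
Likewise $\inc\beta\alpha\sim0$. By the projective bundle formula, all classes on
$F\times\bP^3_k$ are negligible. In particular,
\begin{equation}
\label{P3}
\inc\alpha\alpha\sim0\qquad\text{for all }\alpha\in\CH^2(F\times\bP^3_k).
\end{equation}

\subsection{Blow-ups}

Let $p:Y'\to Y$ be the blow-up of a regular projective integral threefold along a
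closed point or a regular integral curve $Z$. Let $i:E\to Y'$ be the inclusion of
the exceptional divisor and $\pi:E\to Z$ the projection.

\begin{prop}
\label{blowup}
Let $\alpha\in\CH^2(F\times Y')$.
\begin{enumerate}[(i)]
\item If $Z$ is a point, then $\inc\alpha\alpha\sim\inc{p_*\alpha}{p_*\alpha}$.
\item If $Z$ is a curve, then
$\inc\alpha\alpha=\inc{p_*\alpha}{p_*\alpha}-\inc\lambda\lambda$, where
$\lambda:=\pi_*i^*\alpha\in\Pic(F\times Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The class $\alpha-p^*p_*\alpha$ vanishes outside $F\times E$. It is thus the
push-forward of an element of
$\Pic(F\times E)=\pi^*\Pic(F\times Z)\oplus\Z\,\sO_E(1)$. As $F\times Z$ is finite
over~$F$, it is negligible. We conclude by \eqref{adj} and $p_*p^*=\Id$.

(ii) By the blow-up formula \cite[Proposition~6.7]{Fulton}, one can write
$\alpha=p^*\beta-i_*\pi^*\mu$ with $\beta\in\CH^2(F\times Y)$ and
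$\mu\in\Pic(F\times Z)$. As $\pi$ is a $\bP^1$-bundle on whose fibres $E$ has
degree $-1$, we have $\pi_*\pi^*=0$ and $\pi_*i^*i_*\pi^*=-\Id$. The first
identity gives $p_*i_*\pi^*=0$ and $\pi_*i^*p^*=0$. Hence $\beta=p_*\alpha$ and
$\mu=\lambda$. Finally, \eqref{adj} gives
$\inc\alpha\alpha=\inc{\beta}{p_*\alpha}-\inc{\mu}{\pi_*i^*\alpha}$.
\end{proof}

\subsection{Curves}

Let $Z$ be a regular projective integral curve over $k$, and let
$\lambda\in\Pic(F\times Z)$. Let $B$ run over the normalizations of the reduced
irreducible components of $Z_{\ok}$, and let $m_B$ be the multiplicity of the
component in $Z_{\ok}$. As in~\S\ref{partheta}, the pull-back of $\lambda$ to
$A\times B$ defines $u_B:A\to J_B$ and $v_B:J_B\to\hat A$.

\begin{prop}
\label{curves}
One has $\rho(\inc\lambda\lambda)=-\sum_Bm_B\,\phi_{u_B^*\Theta_B}$.
\end{prop}

\begin{proof}
We have
$\inc\lambda\lambda=\pr_{12*}\big(c_1(\pr_{13}^*\lambda)\cap c_1(\pr_{23}^*\lambda)\cap[F\times F\times Z]\big)$.
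This expression makes sense for any projective curve, and commutes with extension
of scalars. Since $[Z_{\ok}]$ is the push-forward of $\sum m_B[B]$, the projection
formula reduces us to the case where $k=\ok$ and $Z=B$. If
$\lambda|_{a\times B}=\sum n_ib_i$, the restriction of $\inc\lambda\lambda$ to
$a\times A$ is $\sum n_i\,\lambda|_{A\times b_i}$. Thus
$\rho(\inc\lambda\lambda)=v_Bu_B$, and \eqref{autodual} concludes.
\end{proof}

\section{Rational threefolds}
\label{sec3}

\subsection{Statement}

Let $X$ be a smooth projective integral threefold over $k$. Let
$U\subset F\times X$ be an integral closed subscheme of dimension $3$ that is
finite over~$X$. Its \emph{incidence class} is $\inc UU\in\Pic(F\times F)$.

\begin{thm}
\label{thobs}
Assume that $A=F_{\ok}$ is the Jacobian of a smooth curve of genus~$2$, with theta
divisor $\Theta$, and that $\rho(\inc UU)=\phi_\Theta$. If $X$ is $k$-rational,
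there exist a smooth projective geometrically connected curve $Z$ of genus $2$
over $k$, an integer~$d$, and a $k$-isomorphism $F\simeq\bPic^d_{Z/k}$ which, over
$\ok$, takes $\Theta$ to a theta divisor.
\end{thm}

\subsection{Open immersions in codimension \texorpdfstring{$1$}{1}}

Call an open subset $X^0\subset X$ \emph{big} if its complement has dimension
$\leq1$. The next lemma is our substitute for resolution of indeterminacies.

\begin{lem}
\label{zariski}
If $X$ is $k$-rational, some big open subset of $X$ admits an open immersion into
a threefold obtained from $\bP^3_k$ by successively blowing up closed points and
regular integral curves.
\end{lem}

\begin{proof}
A birational map $f:X\dashrightarrow Y$ between regular projective threefolds is
defined in codimension $1$. The determinant of
$f^*\Omega_{Y/k_0}\to\Omega_{X/k_0}$ (see \S\ref{parreg}) therefore vanishes along
an effective divisor $R_f$ on $X$.

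Suppose that $f$ contracts a prime divisor $D$ onto a point or a curve
$Z\subset Y$. If $Z$ is a point, blow it up. If $Z$ is a curve, blow up closed
points until its strict transform is regular \cite[Proposition~8.1.26]{Liu}, then
blow up this strict transform. Let $p:Y'\to Y$ be the composition, and set
$f'=p^{-1}f$. Then $f'$ sends the generic point of $D$ into the last exceptional
divisor. This divisor is contracted by $p$, hence lies in the support of $R_p$.
By the chain rule,
\[
R_f=R_{f'}+f'^*R_p\geq R_{f'}+D.
\]

An effective divisor cannot decrease indefinitely. Starting from $Y=\bP^3_k$, we
thus reach a map $f:X\dashrightarrow Y$ that contracts no divisor. For $x\in X$ of
codimension~$1$, the discrete valuation ring $\sO_{X,x}$ then dominates the
discrete valuation ring $\sO_{Y,f(x)}$ of the same field, so they are equal. Hence
the largest open subset of $X$ on which $f$ is an open immersion is big.
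\end{proof}

Now let $X^0\subset X$ be big, and let $X^0\subset Y$ be an open immersion into a
regular projective integral threefold. As $U$ is finite over $X$, the image in $F$
of $U\setminus(F\times X^0)$ is closed of dimension $\leq1$. Let $F^0$ be its
complement, and set $U^0:=U\cap(F^0\times X)$, so that
$U^0\subset F^0\times X^0$. Let $U_Y$ be the closure of $U^0$ in $F\times Y$.

\begin{lem}
\label{transfer}
One has $\inc UU\sim\inc{U_Y}{U_Y}$.
\end{lem}

\begin{proof}
Being proper over $F^0$, the scheme $U^0$ is closed in $F^0\times Y$, so that
$U_Y\cap(F^0\times Y)=U^0$. The subschemes $\pr_{13}^{-1}(U^0)$ and
$\pr_{23}^{-1}(U^0)$ of $F^0\times F^0\times X^0$ meet properly, since their
intersection $U^0\times_XU^0$ is quasi-finite over $X$. Intersection
multiplicities are local. So, over $F^0\times F^0$, both classes are the
push-forward of the same intersection cycle, and \S\ref{parpairing} concludes.
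\end{proof}

\subsection{Proof of Theorem \ref{thobs}}

Take $X^0\subset Y$ as in Lemma~\ref{zariski}, and let $Z_1,\dots,Z_r$ be the
curves that were blown up. Apply Lemma~\ref{transfer}, then
Proposition~\ref{blowup} to each blow-up, then \eqref{P3}. We get classes
$\lambda_j\in\Pic(F\times Z_j)$ such that
\[
\inc UU\sim-\sum_j\inc{\lambda_j}{\lambda_j}.
\]
By Proposition~\ref{curves}, it follows that
$\phi_\Theta=\sum_Bm_B\,\phi_{u_B^*\Theta_B}$, where $B$ runs over the normalized
components of all the $(Z_j)_{\ok}$. By Lemma~\ref{indec}, there is a unique $B$
with $u_B\neq0$; moreover $m_B=1$, and $u_B$ is an isomorphism taking $\Theta$ to
a theta divisor. In particular, $B$ has genus $2$. Let $(Z,\lambda)$ be the pair
$(Z_j,\lambda_j)$ from which $B$ arises. We claim that the natural map
$\nu:B\to Z_{\ok}$ is an isomorphism.

The condition $u_B\neq0$ means that $\lambda|_{a\times B}$ varies with
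$a\in F(\ok)$, so it is preserved by $\Aut(\ok/k)$. This group permutes the
components of $Z_{\ok}$ transitively, hence $Z_{\ok}$ is irreducible. As $m_B=1$,
the ring $k(Z)\otimes_k\ok$ is a field. It contains the local rings of $Z_{\ok}$,
so $Z_{\ok}$ is integral.

Next, $\lambda$ defines a morphism $w:Z_{\ok}\to\bPic_{A/\ok}$. Up to a
translation, $w\nu$ is the composition of an Abel--Jacobi embedding $B\to J_B$
with $v_B$, and $v_B$ is an isomorphism by \eqref{autodual}. So $w\nu$ is a closed
immersion, and hence so is $\nu$. A surjective closed immersion into a reduced
scheme is an isomorphism, which proves the claim.

Thus $Z$ is smooth and geometrically connected of genus $2$. The class $\lambda$
defines a $k$-morphism $F\to\bPic^d_{Z/k}$ for some $d$. Over $\ok$ it is a
translate of $u_B$, so it is the required isomorphism. \qed

\section{Intersections of two quadrics}
\label{sec4}

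The field $k$ is again arbitrary. Let $X=\{q_1=q_2=0\}\subset\bP^5_k$ be a smooth
complete intersection of two quadrics, $F$ its scheme of lines, and
$U\subset F\times X$ the universal line.

\subsection{The surface of lines}

\begin{lem}
\label{lines}
\begin{enumerate}[(i)]
\item The scheme $F$ is smooth and projective of pure dimension~$2$, with trivial
canonical bundle.
\item The projection $U\to X$ is finite and surjective.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $k=\ok$.

(i) The normal bundle of a line $L\subset X$ is a subbundle of
$\sO_L(1)^{\oplus4}$ of rank $2$ and degree $0$. It is thus
$\sO_L(e)\oplus\sO_L(-e)$ with $e\in\{0,1\}$, and has $h^0=2$ and $h^1=0$. So $F$
is smooth of dimension $2$ at $L$. In the Grassmannian of lines, of dimension $8$
and canonical bundle $\sO(-6)$, the scheme $F$ is the zero locus of a section of
$(\Sym^2\mathcal S^\vee)^{\oplus2}$, where $\mathcal S$ is the tautological
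subbundle. As $(\Sym^2\mathcal S^\vee)^{\oplus2}$ has rank $6$ and determinant
$\sO(6)$, adjunction gives $K_F=0$.

(ii) The lines of $X$ through a point $x$ are the common zeros of two quadratic
forms on the plane $\bP(T_xX)$, so there is at least one. If there were infinitely
many, this zero locus would contain a line or a conic, and $X$ would contain a
surface of degree $\leq2$. But $\Pic(X)=\Z\,\sO_X(1)$ by the Lefschetz theorem
\cite[XII, Corollaire~3.7]{SGA2}, so surfaces in $X$ have degree divisible by $4$.
\end{proof}

\subsection{Projection from a line}
\label{parproj}

\begin{prop}
\label{proj}
Let $\Lambda\subset X$ be a line defined over $k$. There is a smooth projective
geometrically connected curve $C\subset\bP^3_k$ of genus $2$, with blow-up
$p:Y\to\bP^3_k$, such that the projection $X\setminus\Lambda\to\bP^3_k$ from
$\Lambda$ lifts to an open immersion $X\setminus\Lambda\subset Y$.
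\end{prop}

\begin{proof}
Choose coordinates $x=(x_0,\dots,x_3),y_1,y_2$ with $\Lambda=\{x=0\}$. Then
$q_i=a_i(x)y_1+b_i(x)y_2+c_i(x)$, with $a_i,b_i$ linear and $c_i$ quadratic. Set
\[
M:=\begin{pmatrix}a_1&b_1&c_1\\a_2&b_2&c_2\end{pmatrix},\qquad
C:=\{(t,x)\in\bP^1_k\times\bP^3_k\ ;\ tM(x)=0\}.
\]

We first show that the three equations of $C$ have independent differentials at
any $(t,x)\in C(\ok)$. After a change of basis of the pencil, $t=(1:0)$, so that
$a_1(x)=b_1(x)=c_1(x)=0$. A linear relation between the differentials, with
coefficients $(\alpha,\beta,\gamma)\neq0$, would read
\[
\alpha a_1+\beta b_1+\gamma\,d_xc_1=0,\qquad
\alpha a_2(x)+\beta b_2(x)+\gamma c_2(x)=0.
\]
Then $q_1$, $dq_1$ and $q_2$ would all vanish at the non-zero vector
$(\gamma x,\alpha,\beta)$, contradicting the smoothness of $X$.

So $C$ is a smooth complete intersection of divisors of bidegrees $(1,1)$, $(1,1)$
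and $(1,2)$. The last term of the Koszul resolution of its ideal is $\sO(-3,-4)$,
whose only cohomology is an $H^4$ of dimension $2$. The other terms are sums of
line bundles $\sO(-i,-j)$ with $1\leq j\leq3$, which are acyclic. Hence
$h^0(\sO_C)=1$ and $h^1(\sO_C)=2$. In particular, $C_{\ok}$ contains no curve
$\bP^1\times\{x\}$, which means that $M$ vanishes nowhere.

View $M$ as a map $\sE:=\sO\oplus\sO\oplus\sO(-1)\to\sO(1)^{\oplus2}$ of vector
bundles on $\bP^3_k$. In the bundle of lines in $\sE$, with fibre coordinates
$y=(y_1:y_2:y_3)$, let $Y$ be the subscheme $\{My=0\}$. The open subset
$\{y_3\neq0\}$ of this bundle is $\bP^5_k\setminus\Lambda$, and it meets $Y$ in
$X\setminus\Lambda$. Since $M$ vanishes nowhere, it takes the form
$\left(\begin{smallmatrix}1&0&0\\0&f&g\end{smallmatrix}\right)$ in suitable local
frames. In such frames, $C$ projects isomorphically onto
$\{f=g=0\}\subset\bP^3_k$, and $Y$ has equations $y_1'=fy_2'+gy_3'=0$. These are
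the equations of the blow-up of $C$.
\end{proof}

\subsection{The incidence class of lines}

\begin{prop}
\label{fano}
Assume that $k=\ok$. Choose a line $\Lambda\subset X$, which exists by
Lemma~\ref{lines}~(ii), and let $C$ be as in Proposition~\ref{proj}.
\begin{enumerate}[(i)]
\item There is an isomorphism $F\simeq\bPic^2_{C/k}$.
\end{enumerate}
Let $\Theta\subset F$ correspond to a theta divisor under the isomorphism
constructed below, and set $I:=\inc UU$.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item One has $\rho(I)=\phi_\Theta$.
\item There is $n\in\Z$ such that $I|_{L\times F}$ is algebraically equivalent to
$n\Theta$ for all $L\in F(k)$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $X^0:=X\setminus\Lambda\subset Y$, and define $F^0$, $U^0$ and $U_Y$ as before
Lemma~\ref{transfer}. Thus $F^0$ is the set of lines disjoint from $\Lambda$. It
is dense in $F$ by Lemma~\ref{lines}. Let $i:E\to Y$ be the exceptional divisor,
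and $\pi:E\to C$ its projection.

(i) On $X^0$, we have $\sO_X(1)=p^*\sO(1)$. Comparing $K_X=\sO_X(-2)$ with
$K_Y=p^*\sO(-4)+E$ gives $E=\sO_X(2)$ in $\Pic(X^0)$. A line $L\in F^0$ is mapped
by $p$ isomorphically onto a line of $\bP^3_k$, and $L\cap E$ onto
$D_L:=p(L)\cap C$. So $D_L$ is an effective divisor of degree $2$ on $C$. These
divisors form the flat family $U^0\cap(F^0\times E)$, which $p$ embeds in
$F^0\times C$. We obtain a morphism $F^0\to\Sym^2C$. The class
$\lambda:=\pi_*i^*[U_Y]\in\Pic(F\times C)$ defines a morphism
$u:F\to\bPic^2_{C/k}$ that extends $L\mapsto[D_L]$.

Over any field of definition of $D_L$, one recovers $L$ as the strict transform
of the line spanned by $D_L$. So $F^0\to\Sym^2C$ is injective and induces
isomorphisms on residue fields. As $F$ has pure dimension $2$, it is irreducible
and this map is birational. So is $\Sym^2C\to\bPic^2_{C/k}$, and hence so is $u$.
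Both $F$ and $\bPic^2_{C/k}$ have trivial canonical bundle, so the ramification
divisor of $u$ is zero. Thus $u$ is an isomorphism.

(ii) Lemma~\ref{transfer}, Proposition~\ref{blowup}~(ii) and \eqref{P3} give
$I\sim-\inc\lambda\lambda$. Now apply Proposition~\ref{curves} to $C$ and
$\lambda$.

(iii) As $F$ is connected, it suffices to treat one line. Pick a point $c$ of some
$D_L$. The fibre of $X^0\to\bP^3_k$ over $c$ is a non-empty open subset of
$p^{-1}(c)\simeq\bP^1$, and is defined in an affine plane by equations of degree
$\leq1$. It is therefore $L_0\setminus\{o\}$, for a line $L_0\subset X$ meeting
$\Lambda$ at a point $o$.

Let $L'\subset X$ be a line that meets $L_0$ and avoids $o$. Then $L'$ is disjoint
from $\Lambda$: otherwise the projection would contract it to $c$, and $L'=L_0$.
It follows that $c\in D_{L'}$. As only finitely many lines pass through $o$, all
but finitely many of the lines meeting $L_0$ lie on the theta divisor
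$u^{-1}(c+C)$. The class $I|_{L_0\times F}=\pr_{F*}([U]\cdot[F\times L_0])$ is
supported on the set of lines meeting $L_0$. It is therefore a multiple of this
prime divisor.
\end{proof}

\subsection{The rationality criterion}

\begin{thm}
\label{thrat}
The threefold $X$ is $k$-rational if and only if $F(k)\neq\varnothing$.
\end{thm}

\begin{proof}
If $F(k)\neq\varnothing$, then $X$ is $k$-rational by Proposition~\ref{proj}.

Conversely, suppose that $X$ is $k$-rational. Both $X$ and a birational map to
$\bP^3_k$ are defined over a finitely generated subfield, so we may assume that
$k$ is finitely generated over its prime field. The formation of
$I=\inc UU\in\Pic(F\times F)$ commutes with extension of scalars, as $F$ and $X$
are smooth. By Lemma~\ref{lines}~(ii) and Proposition~\ref{fano}~(i)--(ii),
Theorem~\ref{thobs} applies. It identifies $F$ with $\bPic^d_{Z/k}$, and $\Theta$
with a theta divisor, for a smooth curve $Z$ of genus $2$ over $k$.

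If $d=2e$, then $eK_Z$ is a $k$-point of $F$.

If $d=2e+1$, the map $z\mapsto z+eK_Z$ embeds $Z$ in $F$, over $k$, as a divisor
that is algebraically equivalent to $\Theta$ over $\ok$. Consider the $k$-morphism
\[
\iota:F\to\bPic_{F/k},\qquad L\mapsto I|_{L\times F}.
\]
By Proposition~\ref{fano}~(ii), $\iota_{\ok}$ is a translate of the isomorphism
$\phi_\Theta$. By Proposition~\ref{fano}~(iii), it thus maps $F_{\ok}$
isomorphically onto the connected component of $\bPic_{F_{\ok}/\ok}$ that contains
$n\Theta$. This component contains the $k$-point $\sO_F(nZ)$ of $\bPic_{F/k}$. The
fibre of $\iota$ over this point is a $k$-scheme that becomes $\Spec(\ok)$ over
$\ok$. It is therefore a $k$-point of $F$.
\end{proof}

\end{document}
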